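\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}
\title{Langevin equation with potential of mean force: Closure for a nonlinear anchored bath}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bath with on-site (anchor) potentials acts on a particle through a potential of mean force (PMF) and through a dissipation kernel that depends on the particle's position. For this setting a closed Langevin equation was known only when the forces are linear. We close the equation for a uniform chain with anharmonic confining anchors. At any temperature, the PMF of such a chain determines the kernel uniquely. For convex anchors, including the hard $\phi^4$ potential, we find the kernel explicitly from a functional equation whose only input is the PMF, and prove that the error is of first order in temperature. The resulting Langevin equation has Gaussian noise and holds along individual trajectories for any mass of the particle. Its remainder is of optimal order in temperature and grows at most quadratically in time. We also prove that the kernel of a chain, uniform or not, is independent of position only if all anchors and the link to the particle are harmonic. For a nonuniform chain, even an exactly quadratic PMF does not guarantee this.
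\end{abstract}

\maketitle

\section{Introduction}

An open system feels its environment in two ways. If the system is held still, the bath pushes it with a mean force. This is a static effect, described by the potential of mean force (PMF) $V_*$. If the system moves, the bath also resists the motion, with a delay described by a dissipation kernel $\Gamma$. For a particle of mass $M$ and position $X$, the two effects are combined in the generalized Langevin equation
\begin{equation}
M\ddot X(t)=-V_*'[X(t)]-\int_0^t d\tau\,\Gamma[t-\tau,X(\tau)]\,\dot X(\tau)+\eta(t),
\label{gle}
\end{equation}
where $\eta$ is noise. Although $V_*$ and $\Gamma$ stem from the same interactions, they are normally treated as separate inputs. The PMF comes from equilibrium sampling, while the kernel is postulated or extracted from trajectories.

The status of Eq.~(\ref{gle}) has been debated for some time. Its standard version, with a position-independent kernel and the usual fluctuation-dissipation relation, was put forward in Refs.~\cite{Lange,Kinjo} and questioned in Ref.~\cite{Glatzel}. Exact equations containing the PMF were then obtained by allowing position-dependent friction~\cite{VM,Ayaz} or by modifying the fluctuation-dissipation relation~\cite{Vroy}. Four exact equations are compared in Ref.~\cite{Hery}, and position-dependent friction in protein folding is studied in Ref.~\cite{Salem}. Simulations show that the standard version with Gaussian noise can fail when the forces are nonlinear~\cite{Jung}. In the exact formulations the kernel is defined through the projected dynamics, and the law of the noise is left unspecified. Explicit position-dependent kernels have long been available for a harmonic bath coupled nonlinearly to the system~\cite{Zwanzig}. A direct link between friction and the PMF is known at zero time, in the form of a sum rule~\cite{DeBacco}.

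The work closest to ours is that of Plyukhin~\cite{Plyukhin}, who considered a single particle in a bath with on-site (anchor) potentials. Using the Mazur-Oppenheim expansion in the mass ratio~\cite{MO}, he arrived at Eq.~(\ref{gle}), with $\Gamma$ given by the autocorrelation of the force on a fixed particle. He pointed out that $V_*$ and $\Gamma$ ought to be related, but found no relation between them, and concluded that the equation is in general not closed. The exception he solved is the harmonic Klein-Gordon chain, for which the kernel does not depend on $X$.

In this paper we keep that chain and make its anchors anharmonic. We obtain three results.

First, for a uniform chain the missing relation exists. At any temperature, the PMF fixes the kernel. For convex anchors the relation can be made explicit: up to an error of first order in temperature, the Laplace transform of the kernel solves Eq.~(\ref{functional}), which contains nothing but the bath-induced part of the PMF.

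Second, with this kernel and a Gaussian noise, Eq.~(\ref{gle}) is satisfied by the actual Hamiltonian trajectories, up to a remainder that we bound rigorously, see Eq.~(\ref{Rbound}). No expansion in the mass ratio is made. For harmonic anchors the remainder vanishes and the result of Ref.~\cite{Plyukhin} is recovered.

Third, linearity is necessary for a position-independent kernel. We prove this for chains with arbitrary site-dependent anchors, at any temperature. The same argument shows that the PMF does not determine the kernel once uniformity is given up. Thus no relation can hold for all anchored baths, as Ref.~\cite{Plyukhin} suspected.

Several of our tools are standard. The statics is handled with the transfer integral~\cite{SSF}, and the map $\xi$ used below is a thermal counterpart of the map generated by the ground-state effective potentials of Ref.~\cite{CG}. Continued fractions for memory functions go back to Mori~\cite{Mori}. We also use the Brascamp-Lieb inequalities~\cite{BL} and the representation of a convex lattice model by an auxiliary diffusion~\cite{HS,FS}.

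The paper proceeds as follows. Section II defines the model. In Section III we show that the PMF determines the chain. In Section IV we construct the kernel from the PMF, and in Section V we estimate its accuracy. Section VI derives the closed Langevin equation. Section VII identifies the chains whose kernel does not depend on position. The static estimates are proved in the Appendix.

\section{Anchored chain model}

We use units in which the mass of a bath atom, the stiffness of the springs, and Boltzmann's constant equal one. The temperature is $T=1/\beta$, and the mass ratio parameter is $\lambda=M^{-1/2}$. The Hamiltonian is
\begin{equation}
H=\frac{P^2}{2M}+V_{ex}(X)+H_0(X),\qquad
H_0=\sum_{n=1}^N\left[\frac{p_n^2}{2}+U(x_n)\right]+\frac12\sum_{n=0}^N(x_{n+1}-x_n)^2,
\label{H}
\end{equation}
where $x_0=X$ and $x_{N+1}=0$. The first atom is thus linked to the particle and the last one to a wall. The external potential $V_{ex}$ and the anchor potential $U$ are smooth and bounded below, and the derivatives of $U$ grow at most polynomially. The choice $U=k_ax^2/2$ gives the chain solved in Ref.~\cite{Plyukhin}.

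Brackets $\langle\cdots\rangle$ denote the average over the bath with the distribution $\rho_0\propto e^{-\beta H_0(X)}$ at fixed $X$. The corresponding $L^p$ norm is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$. The Euclidean norm of a vector is $|v|$. For the forces $f_n=-\partial H_0/\partial x_n$ on the atoms, integration by parts gives
\begin{equation}
\langle h\,f_n\rangle=-T\,\langle\partial h/\partial x_n\rangle
\label{parts}
\end{equation}
for any smooth $h$ which, together with its derivatives, grows at most polynomially.

The bath acts on the particle with the force $F=-\partial H_0/\partial X=x_1-X$. Let $L_0$ be the Liouville operator of the bath at fixed $X$. The kernel of Ref.~\cite{Plyukhin}, multiplied by $M$ so that it acts on the velocity, is
\begin{equation}
\Gamma_N(t,X)=\beta\,\langle E_0(0)\,E_0(t)\rangle,\qquad
E_0(t)=e^{L_0t}\left(F-\langle F\rangle\right).
\label{Gamma}
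\end{equation}
It is even in $t$. Since $L_0$ is antisymmetric with respect to $\rho_0$,
\begin{equation}
\partial_t^{2j}\,\Gamma_N(0,X)=(-1)^j\beta\,\big\langle(L_0^jF)^2\big\rangle,\qquad j\ge1.
\label{moments}
\end{equation}

\section{Anchored chain: the PMF}

Let $W_n(y)$ be the potential induced on site $n$, held at position $y$, by everything beyond that site. We normalize it by $W_n(0)=0$. Starting from the wall, $W_N(y)=y^2/2$, we have
\begin{equation}
e^{-\beta W_{n-1}(y)}\propto\int dx\;e^{-\beta\left[(y-x)^2/2+U(x)+W_n(x)\right]}.
\label{recursion}
\end{equation}
The PMF of the particle is $V_{ex}+W_0$. Under $\rho_0$ the positions $x_1,\dots,x_N$ form a Markov chain. Given $x_{n-1}=y$, the density of $x_n$ is
\begin{equation}
\pi_n(x|y)\propto e^{-\beta[V_n(x)-xy]},\qquad V_n(x)=\tfrac12x^2+U(x)+W_n(x).
\label{pi}
\end{equation}
Differentiating Eq.~(\ref{recursion}), one finds that the mean of this density is
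\begin{equation}
\xi_n(y)=y-W_{n-1}'(y),
\label{xin}
\end{equation}
its variance is $T\xi_n'(y)$, and its third central moment is $T^2\xi_n''(y)$. In agreement with Eq.~(\ref{xin}) we put $\xi_{N+1}=0$. Together with Eq.~(\ref{moments}), this gives two exact sum rules,
\begin{equation}
\Gamma_N(0,X)=1-W_0''(X),\qquad \partial_t^2\,\Gamma_N(0,X)=-1.
\label{sumrules}
\end{equation}
The first is of the type discussed in Ref.~\cite{DeBacco}.

For a long chain much more is true. Suppose that $e^{-\beta U}$ is integrable; $U$ need not be convex. We show that, \emph{as $N\to\infty$, every $W_n$ tends to the same function $W$, and $W$ at a single temperature determines $U$ up to a constant.}

Consider the integral operator $\mathcal T$ with the kernel $e^{-\beta[U(x)+(x-x')^2+U(x')]/2}$. It is self-adjoint, positive semidefinite and Hilbert-Schmidt, and its kernel is strictly positive. Its largest eigenvalue is therefore simple and has a strictly positive eigenfunction (Theorem XIII.43 of Ref.~\cite{RS}). By Eq.~(\ref{recursion}),
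\begin{equation}
e^{-\beta(U/2+W_n)}\propto\mathcal T^{N-n}\,e^{-\beta(U/2+W_N)}.
\end{equation}
After normalization, the right-hand side converges in $L^2$ to that eigenfunction. Hence the normalized $e^{-\beta(U+W_n)}$ converges in $L^1$. The Gaussian convolution in Eq.~(\ref{recursion}) turns this into uniform convergence, with all derivatives, to a positive function. It follows that for each fixed $n$ we have $W_n\to W$ locally uniformly with all derivatives, and
\begin{equation}
e^{-\beta W(y)}\propto\int dx\;e^{-\beta(y-x)^2/2}\,e^{-\beta[U(x)+W(x)]}.
\label{fixed}
\end{equation}
The Fourier transform of a Gaussian has no zeros, so this convolution can be undone:
\begin{equation}
U=-W-T\ln\left[\exp\left(-\frac T2\,\partial_x^2\right)e^{-\beta W}\right]+\mathrm{const}.
\label{inversion}
\end{equation}
Here the exponential operator multiplies the Fourier transform by $e^{T\omega^2/2}$. This proves the statement.

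The PMF of the long chain is $V_*=V_{ex}+W$. Through Eq.~(\ref{inversion}), $W$ fixes the bath Hamiltonian, and with it $\Gamma_N(t,X)$ and the whole law of the noise $E_0(t)$. In this sense the Langevin equation is closed at every temperature. However, the inversion is ill-conditioned, and it leaves the bath dynamics still to be solved. In the next section we pass from $W$ to the kernel directly.

\section{Anchored chain: dissipation kernel}

In Sections IV--VI and in the Appendix we assume that $U'(0)=0$ and that
\begin{equation}
k_1\le U''(x)\le k_2(1+|x|)^\nu,\qquad
|U'''(x)|\le b\,(1+|x|)^\nu,\qquad
|U''''(x)|\le b^2(1+|x|)^\nu
\label{class}
\end{equation}
with constants $k_1,k_2>0$ and $b,\nu\ge0$. The hard $\phi^4$ anchor, $U=k_1x^2/2+gx^4/4$ with $g>0$, belongs to this class with $\nu=2$. A parabola with a sinusoidal modulation that keeps it uniformly convex belongs to it with $\nu=0$. We define
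\begin{equation}
\epsilon=b\sqrt T,\qquad q=\frac{1}{1+k_1}<1.
\end{equation}
The parameter $\epsilon$ measures how much the curvature of an anchor changes over one thermal amplitude. It can be small even if the curvature changes greatly over the range visited by the particle.

We write $h\lesssim h'$ if
\begin{equation}
|h|\le C\,\Omega(X)\,h',\qquad \Omega(X)=\big(1+|X|+\sqrt T\big)^{j\nu},
\end{equation}
where $C$ and $j$ depend only on $k_1$, $k_2$ and $\nu$. In particular, they do not depend on $N$, $T$, $b$, $M$ or $V_{ex}$. For $\nu=0$ we have $\Omega=1$.

The idea is to replace the chain by a linear one whose parameters are read off the maps $\xi_n$. Starting from $y_0=X$ and $u_0=1$, define
\begin{equation}
y_n=\xi_n(y_{n-1}),\qquad \alpha_n=\xi_n'(y_{n-1}),\qquad u_n=\frac{\partial y_n}{\partial X}=\alpha_1\cdots\alpha_n.
\end{equation}
Note that $\alpha_{N+1}=0$. Let $A(X)$ be the $N\times N$ tridiagonal matrix with
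\begin{equation}
A_{nn}=\frac1{\alpha_n}+\alpha_{n+1},\qquad A_{n,n+1}=A_{n+1,n}=-1.
\label{A}
\end{equation}
The Hessian of the bath potential has the same off-diagonal entries, and its diagonal entries are $2+U''(x_n)$. Denote the difference by $D_n=A_{nn}-2-U''(x_n)$. In the Appendix we prove that, for $1\le n\le N$,
\begin{equation}
0<\alpha_n\le q,\qquad \frac1{\alpha_n}\lesssim1,\qquad \frac{\partial A_{nn}}{\partial X}\lesssim b,\qquad
\|D_n\|\lesssim\epsilon,\qquad \langle D_n\rangle\lesssim\epsilon^2.
\label{static}
\end{equation}

Two properties of $A$ follow from its definition. With $v_0=0$,
\begin{equation}
v\cdot Av=\sum_{n=1}^N\frac{(v_n-\alpha_nv_{n-1})^2}{\alpha_n}\ge\mu\,|v|^2,\qquad \mu=\frac{(1-q)^2}{q}.
\label{positive}
\end{equation}
Also, $Au=e_1$, where $u=(u_1,\dots,u_N)$ and $e_1=(1,0,\dots,0)$. We introduce the vectors
\begin{equation}
\psi(t,X)=\cos(t\sqrt A)\,e_1,\qquad \chi(t,X)=A^{-1/2}\sin(t\sqrt A)\,e_1,
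\end{equation}
which satisfy $|\psi|\le1$ and $|\chi|\le\mu^{-1/2}$. The kernel of the linear chain is
\begin{equation}
K_N(t,X)=\psi\cdot u=e_1\cdot A^{-1}\cos(t\sqrt A)\,e_1 .
\label{KN}
\end{equation}

Now let $N\to\infty$. By Section III, all the maps $\xi_n$ tend to the single map
\begin{equation}
\xi(X)=X-W'(X),
\label{xi}
\end{equation}
and $\alpha_n$ tends to the value of $\xi'$ at the $(n-1)$-th iterate of $X$. Extend $A$ by the identity on sites beyond $N$. At fixed $X$ these operators are uniformly bounded, uniformly positive, and converge entrywise. They therefore converge strongly to a semi-infinite matrix $A_\infty(X)$, and so do continuous functions of them. Consequently
\begin{equation}
K_N(t,X)\to K(t,X)=e_1\cdot A_\infty^{-1}\cos\big(t\sqrt{A_\infty}\big)\,e_1 .
\label{K}
\end{equation}
The anchor potential has dropped out: $K$ is built from $W$ alone. It obeys $|K|\le q$ and $|\partial_tK|\le\sqrt q$, because $e_1\cdot A_\infty^{-1}e_1=\xi'(X)\le q$. It also reproduces both sum rules (\ref{sumrules}) exactly.

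There is a closed equation for $K$. Let a hat denote the Laplace transform in time, and for $s>0$ put
\begin{equation}
G(s,X)=s\hat K(s,X)=\xi'(X)-e_1\cdot(s^2+A_\infty)^{-1}e_1 .
\end{equation}
Removing the first row and column of $A_\infty(X)$ leaves $A_\infty(\xi(X))$. The Schur complement formula then gives
\begin{equation}
\frac1{\xi'(X)-G(s,X)}=s^2+\frac1{\alpha_1}+\alpha_2-\big[\alpha_2-G(s,\xi(X))\big],
\label{schur}
\end{equation}
where $\alpha_1=\xi'(X)$. Solving for $G(s,X)$, we obtain
\begin{equation}
G(s,X)=\frac{\xi'(X)^2\,\big[s^2+G(s,\xi(X))\big]}{1+\xi'(X)\,\big[s^2+G(s,\xi(X))\big]},\qquad \xi(X)=X-W'(X).
\label{functional}
\end{equation}
This is the relation between the PMF and the kernel. The right-hand side maps nonnegative functions to functions with values in $[0,q]$, and is a contraction with constant $q^2$ in the supremum norm. Hence $G$ is the only nonnegative solution. Iterating from $G=0$ produces a continued fraction whose error after $n$ steps is at most $q^{2n+1}$, uniformly in $s$ and $X$.

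The result has a mechanical meaning. With $v_n=u_nw_n$, the quadratic form (\ref{positive}) becomes $\sum_nu_{n-1}u_n(w_n-w_{n-1})^2$. So $K$ is the kernel of a chain \emph{without} anchors, with graded masses $u_n^2$ and springs $u_{n-1}u_n$ set by the PMF and the particle's position.

As an example, consider the minimum $X_m$ of $W$, which is a fixed point of $\xi$. Put $\alpha=1-W''(X_m)$, and let $\gamma(s)$ be the root of $\gamma+1/\gamma=s^2+\alpha+1/\alpha$ that is smaller than one. Equation (\ref{schur}) and its derivative with respect to $X$ give
\begin{equation}
G(s,X_m)=\alpha-\gamma,\qquad
\frac{\partial G}{\partial X}(s,X_m)=-W'''(X_m)\,\frac{1-\gamma^2/\alpha^2}{1-\alpha\gamma^2}.
\label{example}
\end{equation}
The leading position dependence of $K$, at all times, is thus fixed by two derivatives of the PMF. For $U=k_ax^2/2$ we can take $b=0$, and Eq.~(\ref{static}) gives $\alpha+1/\alpha=2+k_a$. Then $W''=2a(\sqrt{1+a^2}-a)$ with $a^2=k_a/4$, which is the stiffness found in Ref.~\cite{Plyukhin}.

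\section{Accuracy of the kernel}

We now prove that, \emph{for all $t$ and all $s>0$,}
\begin{align}
\limsup_{N\to\infty}\big|\Gamma_N(t,X)-K(t,X)\big|&\lesssim\epsilon^2(1+|t|)^2,
\label{time}\\
\limsup_{N\to\infty}\big|s\hat\Gamma_N(s,X)-G(s,X)\big|&\lesssim\epsilon^2 .
\label{laplace}
\end{align}
The second bound does not deteriorate as $s\to0$. In view of Eq.~(\ref{K}), it suffices to prove both bounds at finite $N$ with $K_N$ in place of $K$.

Introduce the displacements and the nonlinear part of the force,
\begin{equation}
\delta=x-\langle x\rangle,\qquad r=f+A\delta .
\end{equation}
Both have zero mean, and $F-\langle F\rangle=\delta_1$. The Hessian of the bath potential is bounded below by $k_1$. The Brascamp-Lieb inequality (Theorem 4.1 of Ref.~\cite{BL}) therefore gives $\mathrm{Var}\,h\le(T/k_1)\langle|\nabla h|^2\rangle$. For a vector $v$ that does not depend on the bath variables, the gradient of $v\cdot r$ has the components $D_nv_n$. With Eq.~(\ref{static}) we obtain
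\begin{equation}
\|v\cdot\delta\|\le\sqrt{T/k_1}\;|v|,\qquad \|v\cdot r\|\lesssim\epsilon\sqrt T\,|v| .
\label{var}
\end{equation}

The correlation between $r$ and $\delta$ is smaller than these bounds suggest. Write $v'\cdot\delta=v''\cdot(r-f)$ with $v''=A^{-1}v'$. By Eq.~(\ref{parts}),
\begin{equation}
\langle(v\cdot r)(v'\cdot\delta)\rangle=\langle(v\cdot r)(v''\cdot r)\rangle+T\sum_nv_nv''_n\langle D_n\rangle
\lesssim\epsilon^2\,T\,|v|\,|v'| .
\label{cross}
\end{equation}
Next, consider the static response of the chain,
\begin{equation}
\bar u=\frac{\partial\langle x\rangle}{\partial X}=\beta\langle\delta\,\delta_1\rangle .
\end{equation}
Equation (\ref{parts}) gives $\beta\langle f\delta_1\rangle=-e_1$, so that $A(\bar u-u)=\beta\langle r\,\delta_1\rangle$. Estimating the right-hand side with Eq.~(\ref{var}) or with Eq.~(\ref{cross}), we find
\begin{equation}
|\bar u-u|\lesssim\min(\epsilon,\epsilon^2).
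\label{ubar}
\end{equation}

At fixed $X$ the bath obeys $\ddot\delta=-A\delta+r$. For $t\ge0$, therefore,
\begin{equation}
\delta_1(t)=\psi(t)\cdot\delta+\chi(t)\cdot p+\int_0^td\tau\,\chi(t-\tau)\cdot r(\tau),
\label{duhamel}
\end{equation}
where quantities without a time argument are initial values. Multiplying by $\beta\delta_1$ and averaging gives
\begin{equation}
\Gamma_N(t,X)-K_N(t,X)=\psi(t)\cdot(\bar u-u)+\beta\int_0^td\tau\,\big\langle\delta_1\,\chi(t-\tau)\cdot r(\tau)\big\rangle .
\label{difference}
\end{equation}
Both $\delta_1$ and $r$ depend on positions only. Stationarity and time reversal then imply $\langle\delta_1\,v\cdot r(\tau)\rangle=\langle\delta_1(\tau)\,v\cdot r\rangle$. We insert Eq.~(\ref{duhamel}) once more. Its first term is estimated by Eq.~(\ref{cross}), and its second term averages to zero. The third is estimated by Eq.~(\ref{var}), which holds at every time because $\rho_0$ is stationary. This gives
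\begin{equation}
\langle\delta_1\,v\cdot r(\tau)\rangle\lesssim\epsilon^2\,T\,(1+\tau)\,|v| .
\end{equation}
Substitution into Eq.~(\ref{difference}), together with Eq.~(\ref{ubar}), proves the bound (\ref{time}).

For the Laplace transform we use the self-adjoint operator $\mathcal R=s^2(s^2-L_0^2)^{-1}$, which satisfies $0\le\mathcal R\le1$. In terms of it, $s\hat\Gamma_N=\beta\langle\delta_1\mathcal R\,\delta_1\rangle$. Let $w=(s^2+A)^{-1}e_1$, so that $s\hat K_N=s^2w\cdot u$. Since $(s^2-L_0^2)(w\cdot\delta)=\delta_1-w\cdot r$, we have
\begin{equation}
\mathcal R\,\delta_1=s^2\,w\cdot\delta+\mathcal R(w\cdot r).
\end{equation}
Using this identity twice, we obtain
\begin{equation}
s\hat\Gamma_N-s\hat K_N=s^2w\cdot(\bar u-u)+\beta s^2\big\langle(w\cdot\delta)(w\cdot r)\big\rangle+\beta\big\langle(w\cdot r)\,\mathcal R(w\cdot r)\big\rangle .
\end{equation}
Here $s^2|w|\le1$ and $|w|\le1/\mu$. The three terms are $\lesssim\epsilon^2$ by Eqs.~(\ref{ubar}), (\ref{cross}) and (\ref{var}), respectively. This proves the bound (\ref{laplace}).

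\section{Langevin equation}

We now release the particle. Let the combined system be in canonical equilibrium, and denote the root mean square in that state by $\|\cdot\|_{eq}$. The mass $M$ is arbitrary.

We show that \emph{the exact trajectory satisfies
\begin{equation}
M\ddot X(t)=-V_*'[X(t)]-\int_0^td\tau\,K[t-\tau,X(\tau)]\,\dot X(\tau)+\eta(t)+R_N(t),
\label{closed}
\end{equation}
with $V_*=V_{ex}+W$ and with $K$ determined by Eq.~(\ref{functional}). Given $X(0)$ and $P(0)$, the noise $\eta$ is a centered stationary Gaussian process with
\begin{equation}
\langle\eta(t)\,\eta(t')\rangle=T\,K[t-t',X(0)],
\label{fdr}
\end{equation}
and for $t\ge0$ the remainder obeys}
\begin{equation}
\limsup_{N\to\infty}\|R_N(t)\|_{eq}\le C\,\bar\Omega\;\epsilon\sqrt T\,(1+t)(1+\lambda t).
\label{Rbound}
\end{equation}
Here $\bar\Omega$ is the root mean square of $\Omega(X)$ with the weight $e^{-\beta V_*}$; it equals one for $\nu=0$. The noise is constructed on an enlarged probability space. Since it has size $\sqrt T$, the relative error is of order $\epsilon$.

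The derivation has three steps. The first is an exact identity. We evaluate $\delta$, $r$ and $A$ at the current position of the particle, so that $\dot\delta=p-\bar u\dot X$ and $\dot p=-A\delta+r$. For fixed $t$, consider
\begin{equation}
Y(\tau)=\psi[t-\tau,X(\tau)]\cdot\delta(\tau)+\chi[t-\tau,X(\tau)]\cdot p(\tau).
\end{equation}
At $\tau=t$ this equals $\delta_1(t)=F(t)+W_0'[X(t)]$. Because $\partial_t\psi=-A\chi$ and $\partial_t\chi=\psi$, the terms that describe free linear motion cancel in $dY/d\tau$, leaving
\begin{gather}
\frac{dY}{d\tau}=-K_N[t-\tau,X(\tau)]\,\dot X+Z(\tau),\nonumber\\
Z=\chi\cdot r+\dot X\,\big[\psi\cdot(u-\bar u)+\partial_X\psi\cdot\delta+\partial_X\chi\cdot p\big].
\end{gather}
Integrating over $\tau$, we obtain
\begin{equation}
F(t)=-W_0'[X(t)]-\int_0^td\tau\,K_N[t-\tau,X(\tau)]\,\dot X(\tau)+Y(0)+\int_0^td\tau\,Z(\tau).
\label{exact}
\end{equation}

To estimate $Z$, note that $\partial_X\psi$ solves $\ddot v+Av=-(\partial_XA)\psi$ with zero initial data, and that $\partial_X\chi$ solves the same equation with $\chi$ on the right. Equations (\ref{static}) and (\ref{positive}) then give
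\begin{equation}
|\partial_X\psi(t)|+|\partial_X\chi(t)|\lesssim b\,t .
\end{equation}
All variables in $Z(\tau)$ are taken at the same instant, and the combined system is in equilibrium at that instant. So $\dot X$ is independent of the other variables and has variance $\lambda^2T$, while the bath has the distribution $\rho_0$ given $X$. Equations (\ref{var}) and (\ref{ubar}) apply, and yield
\begin{equation}
\|Z(\tau)\|_{eq}\le C\,\|\Omega\|_{eq}\;\epsilon\sqrt T\,\big[1+\lambda(1+t-\tau)\big].
\label{Zbound}
\end{equation}
No stability estimate for the nonlinear chain is needed, which is why the bound does not grow exponentially.

The second step is to replace $Y(0)$ by a Gaussian process. Given $X(0)$, we generate the initial positions of the atoms as the value at $\sigma=0$ of the stationary solution of
\begin{equation}
dx=f(x)\,d\sigma+\sqrt{2T}\,dB(\sigma),
\end{equation}
where $\sigma$ is a fictitious time and $B$ is an $N$-dimensional Brownian motion. These positions have the required distribution. The initial momenta are chosen independently. Since $f=-A\delta+r$,
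\begin{equation}
\delta=\zeta+\int_{-\infty}^0d\sigma\,e^{A\sigma}\,r[x(\sigma)],\qquad
\zeta=\sqrt{2T}\int_{-\infty}^0e^{A\sigma}\,dB(\sigma).
\end{equation}
The vector $\zeta$ is Gaussian with covariance $TA^{-1}$. By Eqs.~(\ref{positive}) and (\ref{var}),
\begin{equation}
\|v\cdot(\delta-\zeta)\|\lesssim\epsilon\sqrt T\int_0^\infty d\sigma\,e^{-\mu\sigma}|v|\lesssim\epsilon\sqrt T\,|v| .
\label{coupling}
\end{equation}
Thus $Y(0)$ differs by $\lesssim\epsilon\sqrt T$ from $\eta_N(t)=\psi(t)\cdot\zeta+\chi(t)\cdot p$. We can write the latter as
\begin{equation}
\eta_N(t)=\sqrt T\,\Big[z\cdot A^{-1/2}\cos(t\sqrt A)\,e_1+z'\cdot A^{-1/2}\sin(t\sqrt A)\,e_1\Big],
\label{etaN}
\end{equation}
where $z=T^{-1/2}A^{1/2}\zeta$ and $z'=T^{-1/2}p$ are independent standard normal vectors. Its covariance is $TK_N[t-t',X(0)]$. Equations (\ref{exact}), (\ref{Zbound}) and (\ref{coupling}) prove Eqs.~(\ref{closed})--(\ref{Rbound}) for every finite $N$, with $W_0$, $K_N$, $\eta_N$ in place of $W$, $K$, $\eta$.

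The last step is the limit $N\to\infty$. We extend $z$ and $z'$ by independent standard normal variables, and define $\eta$ by Eq.~(\ref{etaN}) with $A_\infty$ in place of $A$. This process has the covariance (\ref{fdr}). At fixed $X$, the quantities $W_0'-W'$, $K_N-K$ and $\|\eta_N-\eta\|$ tend to zero. They are bounded by $C(|X|+\sqrt T)$, $2q$ and $2\sqrt{qT}$, respectively. Moreover, $W_0''\ge1-q$ and $|W_0'(0)|\le C\sqrt T$, as shown in the Appendix. The equilibrium densities of $X$ therefore converge and are bounded by a fixed multiple of a Gaussian. By dominated convergence, the three replacements contribute nothing to the limit in Eq.~(\ref{Rbound}), and $\|\Omega\|_{eq}\to\bar\Omega$. This completes the derivation.

The order of the remainder cannot be improved with a Gaussian noise. At $t=0$ the noise has to approximate $\delta_1$, and $\langle\delta_1^3\rangle=-T^2W_0'''(X)$. For any centered Gaussian $\eta$ with variance at most of order $T$, the Cauchy-Schwarz inequality gives
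\begin{equation}
T^2\,|W_0'''(X)|=|\langle\delta_1^3-\eta^3\rangle|\le C\,T\,\|\delta_1-\eta\| .
\end{equation}
The error is thus at least of order $T|W'''|$, which matches $\epsilon\sqrt T$ wherever $|W'''|$ is of order $b$. A noise that ignores the position does much worse. The true amplitude is $\sqrt{T[1-W''(X)]}$, so such a noise makes an error of order $\sqrt T$ as soon as $W''$ varies appreciably over the equilibrium ensemble.

Equation (\ref{closed}) without $R_N$ is a well-posed equation of motion if $V_{ex}''$ is bounded. To see this, put $\mathcal K(t,X)=\int_0^XK(t,X')\,dX'$. The dissipation integral equals
\begin{equation}
\mathcal K[0,X(t)]-\mathcal K[t,X(0)]+\int_0^td\tau\,(\partial_t\mathcal K)[t-\tau,X(\tau)].
\end{equation}
Since $W''$, $K$ and $\partial_tK$ are bounded, all the forces are globally Lipschitz in $X$. The closed equation then has a unique solution $\tilde X$ for given initial data and noise. Gronwall's inequality gives
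\begin{equation}
|X(t)-\tilde X(t)|\le C'\int_0^td\tau\,e^{C'(t-\tau)}\,|R_N(\tau)|,
\end{equation}
where $C'$ depends on $M$ and $\sup|V_{ex}''|$. On any fixed time interval, therefore, the closed equation reproduces the trajectory itself with an error of order $\epsilon\sqrt T$.

\section{Position-independent kernel}

It remains to ask when the kernel (\ref{Gamma}) is exactly independent of $X$. This is the condition under which Ref.~\cite{Plyukhin} obtains the standard Langevin equation, with the ordinary fluctuation-dissipation relation.

We consider a wider class of chains. In Eq.~(\ref{H}) we replace $U(x_n)$ by a site-dependent anchor $U_n(x_n)$, and the link $(x_1-X)^2/2$ by a potential $\phi(X-x_1)$. These functions are smooth and bounded below, with derivatives of at most polynomial growth, and $\phi$ grows at least linearly in both directions. No convexity is assumed, so double-well and periodic anchors are allowed. Both $N$ and $T$ are arbitrary. For $n\ge1$ the potentials $W_n$ are defined as before, and $e^{-\beta W_n}$ has Gaussian decay because of the wall.

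We show that \emph{$\Gamma_N(t,X)$ is independent of $X$ for all $t$ near zero if and only if $\phi$ and all the $U_n$ are polynomials of degree at most two.} If they are, a shift of the bath coordinates removes $X$ from the dynamics and from the fluctuation of the force, so the condition is sufficient. To prove necessity we use the derivatives (\ref{moments}), each of which must be constant in $X$.

We start with the link. Since $L_0F=\phi''(X-x_1)\,p_1$, the second derivative of the kernel is $-\langle\phi''(X-x_1)^2\rangle$. Suppose that it equals $-c$ for all $X$. Then the convolution of the two integrable functions
\begin{equation}
h_1=\big[(\phi'')^2-c\big]\,e^{-\beta\phi},\qquad h_2=e^{-\beta(U_1+W_1)}
\end{equation}
vanishes identically. The Fourier transform of $h_2$ is nonzero near the origin, so that of $h_1$ vanishes there. But $h_1$ decays exponentially, and its transform is analytic in a strip around the real axis. Hence $h_1=0$. By continuity $\phi''$ is a constant $k_\phi$, which is positive because $\phi$ is confining.

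We now move along the chain. Suppose that $U_1'',\dots,U_{n-1}''$ are constant; for $n=1$ nothing is assumed. Let $\mathcal H$ be the Hessian of the bath potential. We have $L_0^2p_i=-\sum_l\mathcal H_{il}\,p_l$, and the rows of $\mathcal H$ with $i<n$ are constant. Starting from $L_0x_1=p_1$, we find
\begin{equation}
L_0^{2n-1}x_1=\sum_{i=1}^nc_i\,p_i,\qquad c_n=1,
\end{equation}
with coefficients $c_i$ that do not depend on $X$. Therefore $L_0^{2n}F=k_\phi\sum_ic_if_i$. Equations (\ref{parts}) and (\ref{moments}) give
\begin{equation}
\partial_t^{4n}\,\Gamma_N(0,X)=k_\phi^2\sum_{i,l=1}^nc_i\,c_l\,\langle\mathcal H_{il}\rangle
=k_\phi^2\,\langle U_n''(x_n)\rangle+\mathrm{const}.
\label{4n}
\end{equation}
So $\langle U_n''(x_n)-c\rangle=0$ for some constant $c$ and all $X$. Up to a positive factor, this average is obtained from the integrable function
\begin{equation}
(U_n''-c)\,e^{-\beta(U_n+W_n)}
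\end{equation}
by $n$ Gaussian convolutions, alternating with multiplications by the bounded positive functions $e^{-\beta U_{n-1}},\dots,e^{-\beta U_1}$. Each of these operations is one-to-one on $L^1$. Hence $U_n''=c$ everywhere. Induction on $n$ completes the proof.

The argument for the link and the step $n=1$ do not use the geometry of the chain. They apply to any finite connected lattice of scalar displacements tied to a wall, with the particle attached to one atom. If all bonds of such a lattice carry the potential $\phi$ and all sites carry the same anchor, then a position-independent kernel implies linear forces in any dimension.

Finally, uniformity is essential for the closure found above. Take a harmonic link and any convex anchors $U_2,\dots,U_N$, with $N\ge2$. Then $0\le W_1''\le1$, and the higher derivatives of $W_1$ are bounded, being proportional to cumulants of a uniformly log-concave density. So $U_1=x^2-W_1$ is an admissible anchor. By Eq.~(\ref{recursion}), all chains of this family induce the same potential, $W_0=X^2/3$. Yet their kernel is independent of $X$ only if $U_2,\dots,U_N$ are harmonic. For general anchored baths, therefore, the PMF does not determine the kernel, and even an exactly quadratic PMF does not justify the standard equation.

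\section{Conclusion}

The position dependence of the kernel need not make the Langevin equation for an anchored bath unusable. In a uniform chain, what lies beyond the first atom is a copy of the whole bath. This is why the static response of the bath carries enough information to fix its dynamics. The PMF determines the kernel exactly through Eq.~(\ref{inversion}), and explicitly through Eq.~(\ref{functional}). The latter leads to a Langevin equation in which the potential, the friction and the law of the noise all follow from one equilibrium function. The standard position-independent form, on the other hand, is confined to linear chains.

The results have limits. The uniqueness statement of Section III and the criterion of Section VII hold at every temperature, but the explicit equation requires convex anchors and small $\epsilon$. Its remainder is small compared with the noise for times shorter than both $\epsilon^{-1}$ and $(\lambda\epsilon)^{-1/2}$. The time origin and the external potential are arbitrary, so the particle may be located in regions with very different kernels. Within one such time interval, however, it explores only a small part of that variation. Also, $K$ has no spectral weight at zero frequency, so any long-time friction produced by anharmonicity lies beyond our accuracy. We have not obtained a closed equation for those longer times.

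\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix}

Here we prove the estimates (\ref{static}). An average over $\pi_n(\cdot|y)$ is denoted by $\langle\cdots\rangle_{n,y}$. When a bound concerns a function of $y$, the weight $\Omega$ in the symbol $\lesssim$ is evaluated at $y$. We use Theorem 5.1 of Ref.~\cite{BL} in the following form. If $V''\ge1/q$, the absolute central moments of order $p\ge1$ of the density proportional to $e^{-\beta V}$ do not exceed those of a Gaussian with variance $qT$.

\emph{Moments.} If $W_n$ is convex, then $V_n''\ge1/q$. The variance of $\pi_n$ is then at most $qT$, so that
\begin{equation}
0<\xi_n'\le q,\qquad 1-q\le W_{n-1}''<1 .
\label{a1}
\end{equation}
Since $W_N$ is convex, this holds for all $n\le N$ by downward induction. Writing
\begin{equation}
x_n-y_n=[x_n-\xi_n(x_{n-1})]+[\xi_n(x_{n-1})-\xi_n(y_{n-1})],
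\label{a2}
\end{equation}
we find $\|x_n-y_n\|_p\le C_p\sqrt T+q\,\|x_{n-1}-y_{n-1}\|_p$. Hence
\begin{equation}
\|x_n-y_n\|_p\le C_p\sqrt T/(1-q).
\label{a3}
\end{equation}

Next, let $x_*$ be the minimum of $V_n$. Since $V_n'(0)=-\xi_{n+1}(0)$, we have $|x_*|\le q\,|\xi_{n+1}(0)|$. Also,
\begin{equation}
T=\big\langle(x-x_*)V_n'\big\rangle_{n,0}\ge q^{-1}\big\langle(x-x_*)^2\big\rangle_{n,0}.
\end{equation}
Thus $|\xi_n(0)|\le q\,|\xi_{n+1}(0)|+\sqrt{qT}$. Starting from $\xi_{N+1}=0$, this gives $|\xi_n(0)|=|W_{n-1}'(0)|\le C\sqrt T$. With Eq.~(\ref{a1}) we get $|y_n|\le|X|+C\sqrt T$.

It follows that any fixed power of $\Omega$, evaluated at $x_n$ or at any point between $x_n$ and $y_n$, has an average $\lesssim1$. This controls the weights in the Taylor remainders below. The same bounds hold conditionally on $x_{n-1}=y$, with $y$ in place of $X$, because the remaining atoms form a shorter chain of the same kind.

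\emph{Derivatives of the maps.} The density $\pi_n(\cdot|y)$ is the law of the stationary solution of
\begin{equation}
dx=[y-V_n'(x)]\,d\sigma+\sqrt{2T}\,dB .
\end{equation}
We use the same Brownian path for all $y$. The difference of two solutions obeys an ordinary linear equation with damping at least $1/q$, and the derivatives of $V_n$ along a solution have finite moments of all orders. The solution can therefore be differentiated with respect to $y$ under the average. The derivatives $J_i=\partial_y^ix$ are the stationary solutions of
\begin{gather}
\dot J_1=-V_n''J_1+1,\qquad \dot J_2=-V_n''J_2-V_n'''J_1^2,\nonumber\\
\dot J_3=-V_n''J_3-3V_n'''J_1J_2-V_n''''J_1^3 .
\end{gather}
Hence $0<J_1\le q$, and every $L^p$ norm of $J_2$ is at most $q^3$ times that of $V_n'''$. Since $\xi_n''$ and $\xi_n'''$ are the means of $J_2$ and $J_3$,
\begin{equation}
|\xi_n''(y)|\le q^3\big\langle|V_n'''|\big\rangle_{n,y},\qquad
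|\xi_n'''(y)|\le q^4\big\langle|V_n''''|\big\rangle_{n,y}+3q^5\big\langle(V_n''')^2\big\rangle_{n,y}.
\label{a4}
\end{equation}
Now $V_n'''=U'''-\xi_{n+1}''$. Iterating the first inequality up to the wall, we obtain
\begin{equation}
|\xi_n''(y)|\le\sum_{i=n}^Nq^{3(i-n+1)}\,\Big\langle|U'''(x_i)|\;\Big|\;x_{n-1}=y\Big\rangle\lesssim b .
\label{a5}
\end{equation}
In particular, $V_n'''\lesssim b$. Iterating the second inequality in the same way, with $V_n''''=U''''-\xi_{n+1}'''$, gives $\xi_n'''\lesssim b^2$.

\emph{Curvature.} Put $\theta=x-\xi_n(y)$ and $S=V_n'(x)-y$. Under $\pi_n(\cdot|y)$ both have zero mean, and
\begin{equation}
\langle\theta^2\rangle_{n,y}=T\xi_n',\qquad \langle S\theta\rangle_{n,y}=T,\qquad \langle S^2\rangle_{n,y}=T\langle V_n''\rangle_{n,y}.
\end{equation}
Therefore
\begin{equation}
0\le\langle V_n''\rangle_{n,y}-\frac1{\xi_n'(y)}=\beta\,\Big\langle\big(S-\theta/\xi_n'\big)^2\Big\rangle_{n,y}\lesssim\epsilon^2 .
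\label{a6}
\end{equation}
For the last step, note that $\theta/\xi_n'$ is the best mean-square approximation of $S$ by an affine function of $x$. It is at least as accurate as the tangent at $x=\xi_n(y)$, whose root mean square error is $\lesssim bT$.

The left inequality in Eq.~(\ref{a6}) gives $1/\xi_n'\le\langle2+U''\rangle_{n,y}\lesssim1$. Furthermore, $\partial_X\alpha_n=\xi_n''(y_{n-1})\,u_{n-1}\lesssim b$. Together with Eq.~(\ref{a1}), this proves the first three estimates in Eq.~(\ref{static}).

\emph{The differences $D_n$.} Averaging Eq.~(\ref{a2}) and expanding $\xi_n$ about $y_{n-1}$, we find that $\langle x_n\rangle-y_n$ differs from $\alpha_n(\langle x_{n-1}\rangle-y_{n-1})$ by a term $\lesssim bT$. Hence $\langle x_n\rangle-y_n\lesssim bT$. For any function $h$ with $h'\lesssim b$ and $h''\lesssim b^2$, Taylor's formula and Eq.~(\ref{a3}) then give
\begin{equation}
\langle h(x_n)\rangle-h(y_n)\lesssim b^2T=\epsilon^2 .
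\label{a7}
\end{equation}
This applies to each of the functions $\xi_i'$ and $1/\xi_i'$ with $i\le N$. By Eqs.~(\ref{pi}) and (\ref{xin}), $2+U''=V_n''+\xi_{n+1}'$. We can therefore write
\begin{equation}
-\langle D_n\rangle=\Big\langle V_n''(x_n)-\frac1{\xi_n'(x_{n-1})}\Big\rangle
+\Big[\Big\langle\frac1{\xi_n'(x_{n-1})}\Big\rangle-\frac1{\alpha_n}\Big]
+\Big[\big\langle\xi_{n+1}'(x_n)\big\rangle-\alpha_{n+1}\Big].
\end{equation}
The first term is $\lesssim\epsilon^2$ by Eq.~(\ref{a6}), and the other two by Eq.~(\ref{a7}). Thus $\langle D_n\rangle\lesssim\epsilon^2$. We also have $\langle D_n\rangle\lesssim1$, and the two bounds together imply $\langle D_n\rangle\lesssim\epsilon$. Finally,
\begin{equation}
\|D_n-\langle D_n\rangle\|\le\|U''(x_n)-U''(y_n)\|\lesssim b\sqrt T=\epsilon .
\end{equation}
Hence $\|D_n\|\lesssim\epsilon$, which completes the proof of Eq.~(\ref{static}).

\begin{thebibliography}{99}

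\bibitem{Lange} O. F. Lange and H. Grubm\"uller, J. Chem. Phys. {\bf 124}, 214903 (2006).

\bibitem{Kinjo} T. Kinjo and S. Hyodo, Phys. Rev. E {\bf 75}, 051109 (2007).

\bibitem{Glatzel} F. Glatzel and T. Schilling, EPL {\bf 136}, 36001 (2021).

\bibitem{VM} H. Vroylandt and P. Monmarch\'e, J. Chem. Phys. {\bf 156}, 244105 (2022).

\bibitem{Ayaz} C. Ayaz, L. Scalfi, B. A. Dalton, and R. R. Netz, Phys. Rev. E {\bf 105}, 054138 (2022).

\bibitem{Vroy} H. Vroylandt, EPL {\bf 140}, 62003 (2022).

\bibitem{Hery} B. J. A. H\'ery, L. Tepper, and R. R. Netz, arXiv:2606.28426 (2026).

\bibitem{Salem} S. Salem, L. Tepper, B. J. A. H\'ery, H. Kiefer, D. D. Girardier, and R. R. Netz, arXiv:2609.28113 (2026).

\bibitem{Jung} B. Jung and G. Jung, arXiv:2605.31297 (2026).

\bibitem{Zwanzig} R. Zwanzig, J. Stat. Phys. {\bf 9}, 215 (1973).

\bibitem{DeBacco} C. De Bacco, F. Baldovin, E. Orlandini, and K. Sekimoto, Phys. Rev. Lett. {\bf 112}, 180605 (2014).

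\bibitem{Plyukhin} A. V. Plyukhin, {\it Langevin equation with potential of mean force: The case of anchored bath}, arXiv:2512.08793 (2025).

\bibitem{MO} P. Mazur and I. Oppenheim, Physica {\bf 50}, 241 (1970).

\bibitem{SSF} D. J. Scalapino, M. Sears, and R. A. Ferrell, Phys. Rev. B {\bf 6}, 3409 (1972).

\bibitem{CG} W. Chou and R. B. Griffiths, Phys. Rev. B {\bf 34}, 6219 (1986).

\bibitem{Mori} H. Mori, Prog. Theor. Phys. {\bf 34}, 399 (1965).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).

\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994).

\bibitem{FS} T. Funaki and H. Spohn, Commun. Math. Phys. {\bf 185}, 1 (1997).

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, New York, 1978).

\end{thebibliography}

\end{document}
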